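\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\rad}{rad}
\newcommand{\case}[2]{\par\medskip\noindent\textit{Case~#1. #2.}\enspace\ignorespaces}

\title{The zero-sum constant $\eta_n^\times$ for composite moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero-sum sequences, inverse zero-sum problems, subset sums, Jacobsthal's function}

\begin{document}

\begin{abstract}
For $n\ge2$, let $\eta_n^\times$ be the least $l$ such that any $l$ integers
coprime to $n$ contain at most $n$ terms whose sum $u$ satisfies
$\gcd(u,n^2)=n$. Gao, Jiang and Mu proved that $\eta_n^\times=2n-1$ when $n$ is
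a prime power, and that $\eta_n^\times\ge2n+2\omega(n)-3$ in general, where
$\omega(n)$ is the number of prime divisors of $n$. We prove that
$\eta_n^\times\le2n+C\omega(n)^C$ for every $n$, with an absolute constant $C$,
and we describe the long sequences that have no such sum. We also show that the
bound $2n+2\omega(n)-3$ is the exact value for all large $n$ with $\omega(n)=2$,
and that it is never the exact value for even $n$ with $\omega(n)\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Zero-sum theory attaches to a finite abelian group $G$ the Davenport constant
$\mathsf D(G)$ and the constant $\eta(G)$. The first is the least length that
forces a nonempty subsequence with sum zero. The second is the least length that
forces such a subsequence with at most $\exp(G)$ terms. Both equal $n$ for the
cyclic group of order $n$. Thus any $n$ integers have a nonempty subsequence with
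sum $n\kappa$ for some integer $\kappa$, but this gives no information about
$\kappa$.

Gao, Jiang and Mu \cite{GJM} asked how many terms are needed if $\kappa$ has to
be coprime to $n$. They introduced the following constants.

\medskip
\noindent\textbf{Definition.}
For $n\ge2$, let $\mathsf D_n^\times$ be the least $l$ such that every sequence
of $l$ integers coprime to $n$ has a subsequence whose sum $u$ satisfies
$\gcd(u,n^2)=n$. Let $\eta_n^\times$ be the least $l$ for which this subsequence
can always be chosen with at most $n$ terms.

\medskip
If $a$ is coprime to $n$, then $n$ terms congruent to $a$ modulo $n^2$ form such
a subsequence. Hence $\mathsf D_n^\times\le\eta_n^\times\le n^3$. For prime powers
$n$, Gao, Jiang and Mu proved that $\mathsf D_n^\times=\eta_n^\times=2n-1$ and
found the extremal sequences \cite[Theorems~1.4 and~1.5]{GJM}. For general $n$
they obtained
\begin{equation}\label{eq:gjm}
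 \eta_n^\times\ge\mathsf D_n^\times\ge2n+2\omega(n)-3,
\end{equation}
where $\omega(n)$ is the number of distinct prime divisors of $n$
\cite[Example~6.2]{GJM}. The determination of the two constants was left open
for $\omega(n)\ge2$, and we know of no earlier upper bound of order $n$ valid for
all $n$.

More is known under the weaker requirement that $n$ should not divide $\kappa$.
Sun \cite{Sun} proved that $2n-1$ terms then suffice for every $n$, even if the
terms are only assumed to be nonzero modulo $n$. Further results on this
requirement are given by Li, Ling, Sun and Zhu \cite{LLSZ}. It excludes a single
residue of $\kappa$, whereas the definition above excludes one residue modulo each
prime divisor of $n$ at the same time.

We call a sequence of integers \emph{good} if it has at most $n$ terms and its sum
$u$ satisfies $\gcd(u,n^2)=n$. A sequence of integers coprime to $n$ is
\emph{exceptional} if it has no good subsequence. For example, a sequence of
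integers coprime to $n$ is exceptional if its positive terms add up to less than
$n$ and its negative terms add up to more than $-n$.

Our first theorem shows that, modulo $n$, every long exceptional sequence arises
from such an example by multiplying by a unit and adding a few terms. It is an
analogue of the description of long zero-sum free sequences by Savchev and Chen
\cite{SC}. Its corollary determines both constants for all $n$ up to an error
that is polynomial in $\omega(n)$, and hence at most a power of $\log n$.

\begin{theorem}\label{thm:inverse}
There is an absolute constant $C$ with the following property. Let $n\ge2$ and let
$S$ be an exceptional sequence of length at least $1.9n$. Then there are an
integer $Q$ coprime to $n$ and a decomposition $S=S_0S_+S_-$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S_0$ has at most $C\omega(n)^C$ terms;
\item the least positive residues of $Qa$ modulo $n$, taken over the terms $a$ of
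$S_+$, add up to less than $n$;
\item the least positive residues of $-Qa$ modulo $n$, taken over the terms $a$ of
$S_-$, add up to less than $n$.
\end{enumerate}
\end{theorem}

Let $\rad(n)$ be the product of the primes dividing $n$. Let $j(M)$ be
Jacobsthal's function, the least integer such that any $j(M)$ consecutive integers
include one coprime to $M$.

\begin{corollary}\label{cor:direct}
For every $n\ge2$ and every prime $q\mid n$,
$$
 2n+2j\bigl(\rad(n)/q\bigr)-3\le\mathsf D_n^\times\le\eta_n^\times
 \le2n+C\omega(n)^C.
$$
\end{corollary}

\begin{theorem}\label{thm:two}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\omega(n)=2$ and $n$ exceeds an absolute constant, then
$\mathsf D_n^\times=\eta_n^\times=2n+1$.
\item If $n$ is even and $\omega(n)\ge3$, then
$\mathsf D_n^\times\ge2n+4\omega(n)-7$. In particular, the second inequality in
\eqref{eq:gjm} is strict.
\end{enumerate}
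\end{theorem}

We do not determine the exact values when $\omega(n)\ge3$, and we do not optimize
$C$. The error term in Corollary~\ref{cor:direct} cannot be replaced by
$O(\omega(n))$, because the product $M$ of the primes below a prime $q$ has
$j(M)\ge q-1$. Any upper bound for the error is also a bound for Jacobsthal's
function, for which Iwaniec \cite{Iwaniec} proved
$j(M)\ll(\omega(M)\log2\omega(M))^2$.

The proof starts from a sieve for subset sums, which lets us treat all prime
divisors of $n$ together. It shows that an exceptional sequence cannot contain many
short disjoint subsequences whose sums cover all residues modulo $n$. This forces
a residue class of large multiplicity. Rational approximation then gives small
integer coordinates for almost all terms. We use these coordinates to complete a
subsequence to one of coordinate sum $\pm n$, and we apply the sieve again to make
it good. For two prime divisors, the boundedly many remaining terms are examined
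directly.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Sequences and their sums}

All sequences are finite sequences of integers, and equal terms in different
positions are regarded as different terms. We write $|T|$ for the length of $T$
and $\sigma(T)$ for its sum. The notation $T\mid S$ means that $T$ is a
subsequence of $S$, possibly empty, and $ST^{-1}$ is what remains after its
removal. Juxtaposition denotes the union of disjoint sequences. For a function $r$
on the terms, $r(T)$ is the sum of $r$ over the terms of $T$.

If $n\mid\sigma(T)$, we call $T$ a \emph{zero-sum sequence} and $\sigma(T)/n$ its
\emph{quotient}. Thus $T$ is good exactly when it is a zero-sum sequence of length
at most $n$ whose quotient is coprime to $n$. Multiplying all terms by an integer
coprime to $n$ does not change which subsequences are good. A sequence is
\emph{complete} if every residue modulo $n$ is the sum of one of its subsequences.
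The distance from a real number $t$ to the nearest integer is denoted by $\|t\|$.

\subsection{Sumset bounds}

We need Chowla's extension of the Cauchy--Davenport theorem.

\begin{lemma}[\cite{Chowla}]\label{lem:chowla}
Let $Y,Z\subseteq\mathbb Z/n\mathbb Z$ be nonempty. If $0\in Y$ and all other
elements of $Y$ are units, then $|Y+Z|\ge\min\{n,|Y|+|Z|-1\}$.
\end{lemma}

The next lemma follows by the averaging argument of Erd\H os and Heilbronn
\cite{EH} and Olson \cite{Olson}.

\begin{lemma}\label{lem:growth}
Let $D$ be a set of $k\ge1$ units of $\mathbb Z/n\mathbb Z$, and let
$X\subseteq\mathbb Z/n\mathbb Z$ satisfy $k\le|X|\le n-k$. Then
$|(X+a)\setminus X|\ge k/6$ for some $a\in D$.
\end{lemma}

\begin{proof}
The function $\lambda(g)=|(X+g)\setminus X|$ is subadditive, and it is unchanged
when $X$ is replaced by its complement. We may therefore assume that
$m=|X|\le n/2$. Put $t=\lceil2m/k\rceil\le3m/k$. By Lemma~\ref{lem:chowla}, the
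sumset $Y$ of $t$ copies of $D\cup\{0\}$ has at least $2m$ elements. Since
$\sum_g|(X+g)\cap X|=m^2$, some $g\in Y$ has $\lambda(g)\ge m/2$. Hence
$\lambda(a)\ge m/(2t)\ge k/6$ for some $a\in D$.
\end{proof}

\subsection{A sieve for subset sums}

We use the following case of the fundamental lemma of sieve theory.

\begin{lemma}[{\cite[Fundamental Lemma~6.3]{IK}}]\label{lem:fundamental}
There is an absolute constant $s\ge1$ with the following property. Let $z\ge2$ and
let $M$ be a squarefree integer with no prime factor larger than $z$. Then there
are real numbers $\lambda_d$ for $d\mid M$, with $|\lambda_d|\le1$ and
$\lambda_d=0$ for $d>z^s$, such that
$$
 \sum_{d\mid\gcd(y,M)}\lambda_d\le\mathbf 1_{\gcd(y,M)=1}\quad(y\in\mathbb Z),
 \qquad
 \sum_{d\mid M}\frac{\lambda_d}{d}\ge\frac12\prod_{p\mid M}\Bigl(1-\frac1p\Bigr).
$$
\end{lemma}

We combine it with the Fourier estimate for the concentration of subset sums that
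goes back to Hal\'asz \cite{Halasz}.

\begin{lemma}\label{lem:sieve}
There is an absolute positive integer $c_0$ with the following property. Let
$Q\ge1$, $w\ge2$ and $J\ge(Qw)^{c_0}$ be integers, and let $M$ be squarefree with
at most $w$ prime factors. Let $b,x_1,\ldots,x_l$ be integers such that every prime
$p\mid QM$ satisfies one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At least $J$ of the $x_i$ are not divisible by $p$.
\item All $x_i$ are divisible by $p$, and $p\nmid Qb$.
\end{enumerate}
Then $b+\sum_{i\in I}x_i=Q\kappa$ for some $I\subseteq\{1,\ldots,l\}$ and some
integer $\kappa$ coprime to $M$.
\end{lemma}

\begin{proof}
Choose $I$ uniformly at random and put $X=b+\sum_{i\in I}x_i$. A prime satisfying
(b) divides neither $X$ nor $Q$. After removing these primes from $M$, we may
assume that every prime dividing $QM$ satisfies (a). For $t\in\mathbb R$ we have
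$$
 \bigl|\mathbb E\,e^{2\pi itX}\bigr|=\prod_{i=1}^l|\cos\pi tx_i|,
 \qquad |\cos\pi t|\le e^{-4\|t\|^2}.
$$

Let $d\mid QM$ and $1\le h<d$. Choose a prime $p$ dividing the denominator of
$h/d$ in lowest terms. If $p\nmid x_i$, then $\|hx_i/d\|\ge1/d$. Fourier inversion
modulo $d$ therefore gives
\begin{equation}\label{eq:small-moduli}
 \bigl|\mathbb P(d\mid X)-1/d\bigr|\le e^{-J/d^2}.
\end{equation}
For a prime $p\mid M$, retain $J$ factors with $p\nmid x_i$ and apply H\"older's
inequality. This gives
\begin{equation}\label{eq:large-primes}
 \mathbb P(p\mid X)\le\frac1p\sum_{h=0}^{p-1}\Bigl|\cos\frac{\pi h}{p}\Bigr|^J
 \le\frac1p+\frac2p\int_0^\infty e^{-4Jt^2/p^2}\,dt\le\frac1p+\frac1{\sqrt J}.
\end{equation}

Set $z=16Qw^2$. Since $z\le(Qw)^6$, a sufficiently large absolute $c_0$ ensures
that
$$
 J\ge z^2,\qquad z^se^{-J/(Qz^s)^2}\le\frac1{8Qw}.
$$
Let $M_0$ be the product of the primes $p\mid M$ with $p\le z$. Then
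$\prod_{p\mid M_0}(1-1/p)\ge1/(w+1)$. By Lemma~\ref{lem:fundamental} and
\eqref{eq:small-moduli}, the probability that $Q\mid X$ and $\gcd(X/Q,M_0)=1$ is
at least
$$
 \sum_{d\mid M_0}\lambda_d\,\mathbb P(Qd\mid X)
 \ge\frac1{2Q(w+1)}-\frac1{8Qw}>\frac1{8Qw}.
$$
By \eqref{eq:large-primes}, the probability that some prime factor of $M/M_0$
divides $X$ is at most $2w/z=1/(8Qw)$. Hence a suitable $I$ exists.
\end{proof}

\subsection{Parameters}

Given $n\ge2$, we set $w=\omega(n)+1$ and define the integers
\begin{equation}\label{eq:parameters}
\begin{gathered}
 R=3w^{c_0+1},\qquad k=20R,\qquad P=3Rk,\\
 J=(Pw)^{c_0},\qquad K=4Pw^2J,\qquad L=1000KP^2.
\end{gathered}
\end{equation}
Each of them is at most a fixed power of $w$. Since $2^{w-1}\le n$, every fixed
polynomial in these parameters is $o(n)$ as $n\to\infty$. The phrase ``$n$ is
large'' always means that $n$ exceeds a suitable absolute constant. We also put
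$\beta=P/L$, so that
\begin{equation}\label{eq:beta}
 (K+1)\beta n\le\frac{n}{500P}.
\end{equation}

\section{Complete subsequences and large multiplicities}\label{sec:complete}

In this section $n$ is large and $S$ is an exceptional sequence with
$|S|\ge1.9n$.

The first lemma compares two subsequences through a common completion. Lin
\cite[Lemmas~4.2 and~4.3]{Lin} uses this device to lift congruences between sums
from the modulus $p$ to the modulus $p^2$. Here we lift from $n$ to $np$.

\begin{lemma}\label{lem:complete}
The sequence $S$ does not contain $R$ pairwise disjoint complete subsequences of
total length at most $n$.
\end{lemma}

\begin{proof}
Let $A,B$ be disjoint complete subsequences, let $a$ be a further term, and let
$p$ be a prime divisor of $n$. We claim that $ABa$ has a zero-sum subsequence whose
quotient is not divisible by $p$. Suppose not. If $T_1,T_2\mid Aa$ have the same
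sum modulo $n$, choose $W\mid B$ with $\sigma(W)\equiv-\sigma(T_1)\pmod n$. Then
$np$ divides both $\sigma(T_1W)$ and $\sigma(T_2W)$, so
$\sigma(T_1)\equiv\sigma(T_2)\pmod{np}$.

Let $Y\subseteq\mathbb Z/np\mathbb Z$ be the set of subsequence sums of $A$. We
have shown that $|Y\cup(Y+a)|\le n$, while $|Y|\ge n$ because $A$ is complete. Thus
$|Y|=n$ and $Y+a=Y$. This is impossible, since $a$ generates
$\mathbb Z/np\mathbb Z$. The claim follows.

Now suppose that $R$ subsequences as in the lemma exist. Group them into triples
and assign $w^{c_0}$ triples to each prime $p\mid n$. By the claim, each triple
assigned to $p$ contains a zero-sum subsequence whose quotient is not divisible by
$p$. Apply Lemma~\ref{lem:sieve} to all these quotients, with $Q=1$, $b=0$,
$M=\rad(n)$ and $w^{c_0}$ in place of $J$. It shows that the union of some of
these subsequences is good, a contradiction.
\end{proof}

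\begin{proposition}\label{prop:heavy}
More than $n/k$ terms of $S$ lie in one residue class modulo $n$.
\end{proposition}

\begin{proof}
Suppose that every class contains at most $n/k$ terms. As long as at most $n/2$
terms have been used, the unused terms meet at least $k$ classes.

We build a complete subsequence by adding unused terms one at a time. Let $X$ be
its current set of sums modulo $n$. If $k\le|X|\le n-k$, then
Lemma~\ref{lem:growth} provides a term that enlarges $X$ by at least $k/6$
elements. Otherwise, unless $|X|=n$, any term enlarges $X$ because it is a unit.
We reach a complete subsequence after at most $6n/k+2k\le n/(2R)$ steps. We can
therefore repeat the construction $R$ times, contrary to
Lemma~\ref{lem:complete}.
\end{proof}

After multiplying $S$ by an integer coprime to $n$, we may assume that
\begin{equation}\label{eq:heavy}
 \text{more than $n/k$ terms of $S$ are congruent to $1$ modulo $n$.}
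\end{equation}

\begin{proposition}\label{prop:coordinates}
Under \eqref{eq:heavy}, there are an integer $Q$ with $1\le Q\le P$ and a
subsequence $S'\mid S$ with $|S'|\ge|S|-RL^3$ having the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each term $a$ of $S'$ satisfies $Qa=r(a)+nu(a)$ for integers $r(a),u(a)$ with
$1\le|r(a)|\le\beta n$.
\item Each term $a\equiv1\pmod n$ of $S$ belongs to $S'$ and has $r(a)=Q$ and
$Q\mid u(a)$.
\item For each prime $p\mid Q$, at least $wJ$ terms of $S'$ have $p\nmid u(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Dirichlet's approximation theorem, we can assign to each term $a$ a reduced
fraction $e/q$ with
$$
 0\le e<q\le L,\qquad \Bigl\|\frac an-\frac eq\Bigr\|\le\frac1{qL}.
$$
Since $n\ge L$, we may assign $0/1$ to all terms congruent to $1$. Call a fraction
\emph{popular} if it is assigned to at least $RL$ terms. The fraction $0/1$ is
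popular by \eqref{eq:heavy}. Let $S'$ consist of the terms with popular fractions,
and let $Q$ be the least common multiple of the denominators of the popular
fractions. There are at most $L^2$ fractions, so $|S'|\ge|S|-RL^3$.

\case{1}{$Q>P$}
Choose a minimal family of popular fractions whose denominators have least common
multiple $Q'>P$. It does not contain $0/1$. As its members are added one at a
time, the least common multiple strictly increases, so there are at most $P$
members. For each member $e/q$ take $q-1$ terms assigned to it, and let $A$ be the
resulting sequence.

The fractions in the family generate the subgroup of order $Q'$ in
$\mathbb R/\mathbb Z$. Hence every multiple of $1/Q'$ is within $P/L\le1/P$ of
$\sigma(T)/n$ modulo $1$ for some $T\mid A$. It follows that every closed arc of
length $3/P$ contains such a point $\sigma(T)/n$. Thus $A$, together with
$\lfloor3n/P\rfloor$ terms congruent to $1$, is complete.

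By popularity and the equality $3Rn/P=n/k$, we can form $R$ pairwise disjoint
sequences of this kind. Their total length is at most $RPL+n/k\le n$, contrary to
Lemma~\ref{lem:complete}.

\case{2}{$Q\le P$}
For a term $a$ of $S'$ with fraction $e/q$, let $y$ be the integer with
$|a/n-e/q-y|\le1/(qL)$. Put
$$
 u(a)=Qe/q+Qy,\qquad r(a)=Qa-nu(a).
$$
Then $|r(a)|\le Qn/L\le\beta n$. Also $r(a)\ne0$, because $a$ is coprime to $n$
and $Q<n$. This proves (i), and (ii) is immediate. If $p\mid Q$, then some popular
fraction $e/q$ has $p\nmid Q/q$. For this fraction $p\mid q$ and $p\nmid e$. All
terms assigned to it have $p\nmid u(a)$, and there are at least $RL\ge wJ$ of them.
\end{proof}

\section{Completion in integer coordinates}\label{sec:completion}

The next lemma converts an approximate equality between coordinates into a
zero-sum sequence with quotient coprime to $n$. For each prime, either there are
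many exchanges that alter the quotient, or the coordinates already force the
quotient to be nonzero modulo that prime.

\begin{lemma}\label{lem:completion}
Let $1\le Q\le P$ and $\varepsilon\in\{1,-1\}$. Let $T$ and $H$ be disjoint
sequences, where all terms of $H$ are congruent to $1$ modulo $n$ and each term $a$
of $T$ satisfies $Qa=r(a)+nu(a)$ with integers $r(a),u(a)$. Suppose that for each
prime $p\mid Q$ at least $wJ$ terms of $T$ have $p\nmid u(a)$.

Then there is $E\mid T$ with $|E|\le K$ having the following property. If
$B\mid TE^{-1}$ and
\begin{equation}\label{eq:window}
 K\le\frac{\varepsilon n-r(B)-r(I)}{Q}\le|H|-K\qquad\text{for all }I\mid E,
\end{equation}
then there are $I\mid E$ and $H'\mid H$ such that
$$
 r(B)+r(I)+Q|H'|=\varepsilon n,\qquad \gcd\bigl(\sigma(BIH'),n^2\bigr)=n.
$$
\end{lemma}

\begin{proof}
We may assume that $|H|\ge2K$, since otherwise \eqref{eq:window} cannot hold.

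\medskip\noindent\emph{Preparing $H$.}
For a prime $p\mid n$, call two terms of $H$ a $p$-pair if they are incongruent
modulo $np$. Initially no prime is declared rigid. Suppose that for some prime
$p\mid n$ not yet rigid, the remaining terms do not contain $2wJ$ disjoint
$p$-pairs. Then delete a maximal family of disjoint $p$-pairs and declare $p$
rigid. Repeat this as long as possible. At most $4w(w-1)J$ terms are deleted.

Let $m$ be the product of the rigid primes. The remaining terms of $H$ are
congruent to one another modulo $nm$. For each other prime $p\mid n$ they contain
$2wJ$ disjoint $p$-pairs. We can therefore reserve $J$ such pairs for each of these
primes, with all reserved pairs disjoint.

Multiply all terms of $T$ and $H$ by an integer congruent to $1$ modulo $n$, so
that the remaining terms of $H$ become congruent to $1$ modulo $nm$. We keep the
same $r(a)$. Each $u(a)$ then changes by a multiple of $Q$, so neither the
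hypotheses nor the conclusion is affected.

\medskip\noindent\emph{Preparing $T$.}
Suppose that for some unmarked prime $p\mid m$, fewer than $J$ of the remaining
terms of $T$ have $p\nmid u(a)$. Then delete these terms and mark $p$. Repeat this
as long as possible. At most $(w-1)J$ terms are deleted. Hence each prime
$p\mid Q$ retains at least $J$ terms with $p\nmid u(a)$ and is never marked.

For each unmarked prime $p\mid Qm$, select $J$ remaining terms with
$p\nmid u(a)$, and let $E_0$ consist of all selected terms. Let $E$ consist of
$E_0$ and the deleted terms of $T$. Each prime dividing $Qm$ contributes at most
$J$ terms, so $|E|\le(w+Q)J\le K$.

\medskip\noindent\emph{Choosing $I$ and $H'$.}
Let $B\mid TE^{-1}$ satisfy \eqref{eq:window}. Apply Lemma~\ref{lem:sieve} with
$M=m$ and $b=\varepsilon+u(B)$ to the numbers $u(a)$, where $a$ runs through $E_0$.
The unmarked primes satisfy (a). The marked primes satisfy (b), since they divide
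$u(B)$ and do not divide $Q$. We obtain $I\mid E_0$ with
$$
 \varepsilon+u(BI)=Q\kappa,\qquad \gcd(\kappa,m)=1.
$$
As $Q\sigma(BI)=r(BI)+nu(BI)$, the number
$$
 t=\frac{\varepsilon n-r(BI)}{Q}=n\kappa-\sigma(BI)
$$
is an integer, and $K\le t\le|H|-K$ by \eqref{eq:window}. There are at most
$(w-1)J$ reserved pairs, and $4w(w-1)J+(w-1)J\le K$. Thus we can choose a sequence
$H'$ of $t$ remaining terms of $H$ that contains exactly one term from each
reserved pair. Then $\sigma(BIH')\equiv n\kappa\pmod{nm}$, so $BIH'$ is a zero-sum
sequence whose quotient $b'$ is coprime to $m$.

Exchanging the two terms of a reserved pair changes the quotient by a multiple of
$m$. For a $p$-pair, this change is not divisible by $p$. Apply
Lemma~\ref{lem:sieve} to these changes, with $1$, $\rad(n)$ and $b'$ in place of
$Q$, $M$ and $b$. It gives a set of exchanges after which the quotient is coprime
to $n$. The exchanges do not alter $|H'|$.
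\end{proof}

We apply the lemma twice. In the first application there is room to spare in the
length. In the second all coordinates are positive, and the bound on the length is
automatic.

\begin{proposition}\label{prop:unit-coordinate}
Let $n$ be large, and let $S$, $S'$, $Q$ and $r$ be as in
Proposition~\ref{prop:coordinates}. If $\varepsilon\in\{1,-1\}$ and at least
$0.85n$ terms of $S'$ have $\varepsilon r(a)>0$, then at least $n/2$ terms of $S'$
have $r(a)=\varepsilon$.
\end{proposition}

\begin{proof}
Suppose not, and let $W$ consist of $\lceil0.85n\rceil$ terms with
$\varepsilon r(a)>0$. Then $\varepsilon r(W)\ge2|W|-n/2\ge1.2n$. Put
$t_0=\lfloor n/(100P)\rfloor$. By \eqref{eq:heavy}, there is $H\mid S'$ consisting
of $2t_0$ terms congruent to $1$. Parts (ii) and (iii) of
Proposition~\ref{prop:coordinates} show that Lemma~\ref{lem:completion} applies to
$H$ and $T=S'H^{-1}$. Let $E$ be the subsequence it provides.

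Remove from $W$ the terms lying in $H$ or $E$. This decreases $\varepsilon r(W)$ by
at most $2Qt_0+K\beta n<0.1n$. The number $\varepsilon n-Qt_0$ has sign
$\varepsilon$ and absolute value at most $1.01n$. Adding the remaining terms of $W$
one at a time, we find $B\mid TE^{-1}$ with
$$
 |B|\le|W|,\qquad |r(B)-(\varepsilon n-Qt_0)|\le\beta n.
$$
By \eqref{eq:beta}, the middle expression in \eqref{eq:window} differs from $t_0$ by
at most $(K+1)\beta n\le t_0/4$ for every $I\mid E$. Hence \eqref{eq:window} holds.
The resulting sequence $BIH'$ has at most $|W|+K+2t_0\le n$ terms. It is therefore
good, a contradiction.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $n$ be large and let $U$ be an exceptional sequence. Suppose that each term $a$
of $U$ is congruent modulo $n$ to an integer $r(a)$ with $1\le r(a)\le\beta n$, and
that at least $n/2$ terms have $r(a)=1$. Then there is $U'\mid U$ with
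$|U'|\ge|U|-2K$ and $r(U')<n$.
\end{proposition}

\begin{proof}
Let $H$ consist of the terms with $r(a)=1$, and let $T=UH^{-1}$. Take $E$ from
Lemma~\ref{lem:completion} with $Q=\varepsilon=1$. Obtain $U'$ from $U$ by deleting
$E$ and $K$ terms of $H$.

Suppose that $r(U')\ge n$. Then there is a minimal $B\mid TE^{-1}$ with
$r(B)+|H|-K\ge n$. Since all coordinates are positive, the upper bound in
\eqref{eq:window} holds. By minimality, either $B$ is empty or
$r(B)<n-|H|+K+\beta n$. In both cases every $I\mid E$ satisfies
$$
 n-r(B)-r(I)\ge n/2-K-(K+1)\beta n\ge K.
$$
The sequence $BIH'$ given by Lemma~\ref{lem:completion} has positive coordinates
with sum $n$. It therefore has at most $n$ terms and is good, a contradiction.
\end{proof}

\section{Two prime divisors}\label{sec:two}

\begin{proposition}\label{prop:two}
Let $c$ be a positive integer. Let $n$ have exactly two prime divisors $p,q$ and be
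sufficiently large in terms of $c$. Let $S=ABX$ be a sequence of $2n+1$ integers
coprime to $n$, where $A$ consists of the terms congruent to $1$ modulo $n$ and $B$
of those congruent to $-1$. If $|A|,|B|\ge n-c$ and $|X|\le c$, then $S$ is not
exceptional.
\end{proposition}

\begin{proof}
Assume that $S$ is exceptional. Let $r(a)$ be the residue of $a$ in $(-n/2,n/2]$.
Since $|X|\le c$, there is $D\in\{2^i(c+3):0\le i\le c\}$ such that no term has
$D<|r(a)|\le2D$. Call a term \emph{small} if $|r(a)|\le D$, and \emph{large}
otherwise.

Consider one or two terms of $X$ whose sum is congruent modulo $n$ to an integer
$y$ with $|y|<n-D$. Adding $|y|$ terms of $B$ if $y\ge0$, or of $A$ if $y<0$,
completes them to a zero-sum sequence of length at most $n-2$. The added terms can
be chosen to avoid any given term of $A$ and any given term of $B$.

We also use the following observation. There are no two disjoint zero-sum
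subsequences of total length at most $n$ such that the quotient of the first is not
divisible by $p$ and the quotient of the second is not divisible by $q$. Otherwise
one of them, or their union, would be good.

\medskip\noindent\emph{Small terms.}
We claim that it is impossible for all terms $a$ of $S$ to be small and satisfy
$a\equiv r(a)\pmod{np}$. By symmetry, the same then holds for $q$.

Suppose otherwise. After changing all signs if necessary, the sequence $U$ of terms
with $r(a)>0$ has length at least $n+1$. Each $V\mid U$ with $r(V)=n$ has at most
$n$ terms and quotient congruent to $1$ modulo $p$. Hence $nq\mid\sigma(V)$.

Take a term $z$ of $U$ and any $r(z)$ terms of $A$ other than $z$. Some
$V\mid Uz^{-1}$ with $r(V)=n$ contains these terms. Indeed, we may take all terms
of $Uz^{-1}$ outside $A$, whose coordinates add up to at most $cD$, and fill up with
terms of $A$. There are enough of these because $r(Uz^{-1})\ge n$. Replacing the
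$r(z)$ chosen terms by $z$ shows that their sum is congruent to $z$ modulo $nq$.

It follows that all terms of $A$ are congruent to one integer $a_0$ modulo $nq$,
and that $z\equiv r(z)a_0\pmod{nq}$ for all terms $z$ of $U$. Thus
$\sigma(V)\equiv na_0\not\equiv0\pmod{nq}$, a contradiction. This proves the claim.

\medskip\noindent\emph{The terms of $A$ and $B$.}
For terms $a$ of $A$ and $b$ of $B$, put $f(a,b)=(a+b)/n$. Each value of $f$ is
divisible by $p$ or $q$. We show that one of the two primes divides all values.

Suppose that $p\nmid f(a_1,b_1)$ and $q\nmid f(a_2,b_2)$. The two pairs are
different, and by the observation they share a term. Say that they share $a_1=a_2$.
Take further terms $a$ of $A$ and $b$ of $B$. The pairs $(a,b)$ and $(a,b_1)$ are
disjoint from $(a_1,b_2)$, so $p$ divides $f(a,b)$ and $f(a,b_1)$. Since
$$
 f(a_1,b)=f(a_1,b_1)+f(a,b)-f(a,b_1),
$$
we get $p\nmid f(a_1,b)$. In the same way $q\nmid f(a_1,b)$, a contradiction.

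We may therefore assume that $p$ divides all values of $f$. Multiply $S$ by an
inverse modulo $n^2$ of one term of $A$. Then the terms of $A$ and $B$ are congruent
to $1$ and $-1$, respectively, modulo $np$.

\case{1}{Some value $f(a,b)$ is not divisible by $q$}
Let $z$ be a term of $X$ with $z\equiv y\pmod n$ and $|y|<n-D$. Complete $z$ to a
zero-sum sequence that avoids $a$ and $b$. By the observation, its quotient is
divisible by $p$, so $z\equiv y\pmod{np}$. For a large term there are two such
values of $y$, and they differ by $n$, which is impossible. Hence all terms are
small and congruent to their coordinates modulo $np$, contrary to the claim.

\case{2}{All values of $f$ are divisible by $q$}
Now the terms of $A$ and $B$ are congruent to $1$ and $-1$ modulo $npq$. Completion
therefore gives the following rule.
\begin{equation}\label{eq:rule}
\begin{gathered}
 \text{If one or two terms of $X$ have sum $y+n\kappa$ with $|y|<n-D$,}\\
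 \text{then $p\mid\kappa$ or $q\mid\kappa$.}
\end{gathered}
\end{equation}
Write each small term as $z=r(z)+nx(z)$. Then $x(z)$ is divisible by $p$ or $q$,
and by both if $z$ lies in $AB$.

\case{2.1}{There is no large term}
If $p\nmid x(z)$ and $q\nmid x(z')$, then $z,z'$ are different terms of $X$ and
$x(z)+x(z')$ is coprime to $pq$. This violates \eqref{eq:rule}. Thus one of the two
primes divides every $x(z)$, contrary to the claim.

\case{2.2}{There is a large term}
Write a large term as $y+n\kappa$ with $2D<y<n-2D$. By \eqref{eq:rule}, neither
$\kappa$ nor $\kappa+1$ is coprime to $pq$. Thus one of the primes divides $\kappa$
and the other divides $\kappa+1$. This leaves two possible classes for $\kappa$
modulo $pq$, and $2\kappa+1$ is coprime to $pq$ in both.

Two large terms $y+n\kappa$ and $y'+n\kappa'$ have sum
$(y+y'-n)+n(\kappa+\kappa'+1)$. By \eqref{eq:rule}, the classes of $\kappa$ and
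$\kappa'$ are different. Hence there are at most two large terms.

Fix a large term $y+n\kappa$, and let $z$ be a small term of $X$. Since
$D<y+r(z)<n-D$, neither $\kappa+x(z)$ nor $\kappa+1+x(z)$ is coprime to $pq$. If
exactly one of the two primes divided $x(z)$, then adding $x(z)$ to whichever of
$\kappa,\kappa+1$ is divisible by the other prime would give an integer coprime to
$pq$. Thus $pq\mid x(z)$.

There are at least $2n-1$ small terms, so at least $n$ of them have coordinates of
the same sign. Take those among them that lie in $X$, and fill up from $A$ or $B$
until the coordinate sum is $\pm n$. The resulting subsequence has at most $n$ terms
and quotient congruent to $\pm1$ modulo $pq$. It is good, a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
An exceptional sequence has fewer than $n^3$ terms. For $n$ below any fixed bound we
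may therefore take $S_0=S$ and enlarge $C$. Let $n$ be large. The conclusion is
unaffected by multiplying $S$ by an integer coprime to $n$, so by
Proposition~\ref{prop:heavy} we may assume \eqref{eq:heavy}. Take $Q$, $S'$ and $r$
from Proposition~\ref{prop:coordinates}. Then $|S'|\ge1.89n$. For
$\varepsilon\in\{1,-1\}$, let $U_\varepsilon$ consist of the terms of $S'$ with
$\varepsilon r(a)>0$, so that $S'=U_1U_{-1}$.

Suppose that $|U_\varepsilon|\ge0.85n$. By Proposition~\ref{prop:unit-coordinate},
at least $n/2$ terms satisfy $Qa\equiv\varepsilon\pmod n$. In particular, $Q$ is
coprime to $n$. Apply Proposition~\ref{prop:positive} to the sequence obtained by
multiplying $U_\varepsilon$ by $\varepsilon Q$. It gives
$U'_\varepsilon\mid U_\varepsilon$ with
\begin{equation}\label{eq:side}
 |U_\varepsilon|-2K\le|U'_\varepsilon|\le\varepsilon r(U'_\varepsilon)<n.
\end{equation}

The assumption $|U_\varepsilon|\ge0.85n$ holds for at least one sign. For that sign,
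\eqref{eq:side} gives $|U_{-\varepsilon}|\ge0.89n-2K\ge0.85n$. Hence
\eqref{eq:side} holds for both signs. Take $S_+=U'_1$ and $S_-=U'_{-1}$. At most
$RL^3+4K$ terms remain, and by \eqref{eq:parameters} this is at most
$C\omega(n)^C$ for an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:direct}]
In Theorem~\ref{thm:inverse}, each of $S_+$ and $S_-$ has at most $n-1$ terms. Thus
every exceptional sequence has length at most $2n-2+C\omega(n)^C$, where we take
$C\ge2$. This proves the upper bound.

For the lower bound we modify the construction of Gao, Jiang and Mu
\cite[Example~6.2]{GJM}. Put $M=\rad(n)/q$ and $g=j(M)-1<n$. There is an integer $b$
coprime to $M$ such that none of $b+1,\ldots,b+g$ is coprime to $M$. Choose $x$ with
$q\mid x$ and $bx\equiv1\pmod M$. Then $1+ix\equiv x(b+i)\pmod M$, so $1+ix$ is not
coprime to $M$ for $1\le i\le g$.

Let $S$ consist of $n-1$ copies each of $1$ and $-1$, and $g$ copies each of $1+nx$
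and $-1-nx$. Every subsequence sum has the form $h+i(1+nx)$ with $|h|\le n-1$ and
$|i|\le g$. It is divisible by $n$ only if $h+i\in\{0,n,-n\}$.

\case{1}{$h+i=0$}
The quotient is $ix$, which is divisible by $q$.

\case{2}{$h+i=\pm n$}
Then $i\ne0$, and $i$ has the sign of $h+i$. The quotient is $\pm(1+|i|x)$, which is
not coprime to $M$.

\medskip
Thus no subsequence of $S$, of any length, has a sum $u$ with $\gcd(u,n^2)=n$. Hence
$\mathsf D_n^\times\ge|S|+1=2n+2j(M)-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) Since $j(p)=2$ for every prime $p$, Corollary~\ref{cor:direct} gives
$\mathsf D_n^\times\ge2n+1$, as does \eqref{eq:gjm}. Suppose that $S$ is exceptional
of length $2n+1$. Apply Theorem~\ref{thm:inverse} and multiply $S$ by $Q$. Put
$c_1=\lceil C2^C\rceil$. Each of $S_+$ and $S_-$ has at most $n-1$ terms, and hence
at least $n-c_1$ terms. The least positive residues of the terms of $S_+$ add up to
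less than $n$, so at most $c_1$ of them exceed $1$. Likewise, all but at most $c_1$
terms of $S_-$ are congruent to $-1$. Proposition~\ref{prop:two} with $c=3c_1$ now
gives a contradiction for large $n$.

(ii) Let $q$ be an odd prime divisor of $n$, and write $\rad(n)/q=2p_1\cdots p_t$,
where $t=\omega(n)-2$. Choose an even integer $b$ with $p_i\mid b+2i-1$ for
$1\le i\le t$. None of the integers $b,b+1,\ldots,b+2t$ is coprime to $\rad(n)/q$.
Hence $j(\rad(n)/q)\ge2t+2$, and Corollary~\ref{cor:direct} gives
$\mathsf D_n^\times\ge2n+4\omega(n)-7$. This exceeds $2n+2\omega(n)-3$ because
$\omega(n)\ge3$.
\end{proof}

\end{document}
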